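\documentclass[12pt,a4paper,twoside]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\begin{document}

\title{\bf A Short Proof of the Description of Derivations on
Measurable Operator Algebras of Type I}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a type I von Neumann algebra and $\tau$ a faithful normal
semi-finite trace on $M$. By a theorem of Albeverio, Ayupov and
Kudaybergenov, every derivation on the algebra $L(M,\tau)$ of
$\tau$-measurable operators is, in a unique way, the sum of an inner
derivation and an entrywise extension of a derivation of the center.
We give a short self-contained proof, which rests on the comparison
of projections and the Banach--Steinhaus theorem. It needs no
representation by operator-valued functions and treats the finite
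and infinite types together.
\end{abstract}

\medskip
\textbf{AMS Subject Classifications (2020):} 46L57, 46L51, 46L10

\textbf{Key words:} von Neumann algebra of type I, $\tau$-measurable
operator, abelian projection, derivation, inner derivation.

\begin{center} {\bf 1. Introduction} \end{center}

This paper gives an elementary proof of the structure theorem for
derivations on $L(M,\tau)$, the algebra of $\tau$-measurable
operators of a type I von Neumann algebra $M$ with a faithful normal
semi-finite trace $\tau$.

By a \emph{derivation} on a complex algebra $A$ we mean a linear map
$D:A\to A$ obeying the rule $D(xy)=D(x)y+xD(y)$. The \emph{inner}
derivations are the maps $D_a(x)=[a,x]=ax-xa$ with $a\in A$.

A von Neumann algebra has only inner derivations, but the
commutative algebra $L^0(0,1)$ of measurable functions has non zero
ones \cite{BCS06,Kus}. Applied entrywise, such a derivation $\delta$
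gives a non inner derivation $D_\delta$ on the matrices over
$L^0(0,1)$. Albeverio, Ayupov and Kudaybergenov
\cite[Theorem 3.5]{AAK07} found that in type I this is the only
obstruction: each derivation on $L(M,\tau)$ has a unique
decomposition $D=D_a+D_\delta$. In particular, it is inner when $M$
is of type I$_\infty$.

The argument of \cite{AAK07} takes as known that derivations
vanishing on the center are inner. The full proof
\cite[Theorem 4.4]{AAK09} goes through the larger algebra $LS(M)$ of
locally measurable operators. That algebra is represented on a
Kaplansky--Hilbert module, a theorem on operators in
Banach--Kantorovich spaces gives an implementing element in $LS(M)$
\cite{AAK07a}, and further spectral arguments move this element into
$L(M,\tau)$. Ber, de Pagter and Sukochev \cite{BPS} treated
$L^\infty\bar\otimes B(H)$, with $H$ separable, by developing a
theory of derivations on algebras of operator-valued functions. The
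later results for general von Neumann algebras
\cite{Ber,BCS14,BKS} require automatic continuity theorems together
with an innerness theorem for continuous derivations.

We prove the theorem for all $M$ of type I and all $\tau$, using none
of these results. There are three steps.

\begin{enumerate}
\item A derivation $\delta$ of the center takes the same value at
$h$ and at the fractional part of $h$. This forces $\delta$ to live
on a projection of finite trace (Lemma 3.1). Hence $D_\delta$ is
well defined, and $\delta$ vanishes on the infinite part of $M$.

\item If $D$ vanishes on the center, the finite sums
$-\sum u_iD(u_i^*)$ attached to an abelian projection satisfy the
identity (3) below. The Banach--Steinhaus theorem then shows that
they converge to bounded operators on the pieces of a central
partition of the unit (Lemma 3.2).

\item After a central median is subtracted, these bounded operators
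are dominated by a single element of $L(M,\tau)$, built from two
values of $D$ (Lemma 3.3). So their direct sum is $\tau$-measurable.
\end{enumerate}

Our contribution is the first two steps, which replace the module
and function space theory of the earlier proofs. Several ingredients
have precedents. The finiteness of the support was obtained for
$\tau$-compact operators in \cite[Lemma 3.1]{AAKK}; we use the same
summation over orthogonal projections, with fractional parts in
place of the lemma on cyclic sets. Recovering a derivation from its
action on a left ideal is a classical idea of Kaplansky \cite{Kap}
and Chernoff \cite{Che}, and a passage from continuity in measure to
a pointwise bound appears in \cite[Section 3]{BPS}. The idea of the
third step is due to Ber, de Pagter and Sukochev. Lemma 3.3 is a
variant for bounded operators of \cite[Lemma 6.16]{BPS}, whose sharp
form is the commutator estimate of Ber and Sukochev \cite{BS}. We
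include a short proof of the variant.

\begin{center} {\bf 2. Preliminaries} \end{center}

Throughout, $M\subset B(H)$ is a type I von Neumann algebra with
center $Z$ and a faithful normal semi-finite trace $\tau$. For a
projection $p$ we put $p^\perp=\one-p$ and write $c(p)$ for its
central cover. The symbol $\precsim$ denotes Murray--von Neumann
subequivalence, and $\chi_B(h)$ is the spectral projection of a
self-adjoint operator $h$ for a Borel set $B$.

We need three standard facts about projections
\cite[Chapter 6]{KR}. The first holds in every von Neumann algebra.

\begin{itemize}
\item[(P1)] For any projections $p,q$ there is a central projection
$g$ with $gp\precsim gq$ and $g^\perp q\precsim g^\perp p$.

\item[(P2)] $M$ has an abelian projection $e$ with $c(e)=\one$. It
satisfies $eMe=Ze$, and $c(p)e\precsim p$ for every projection
$p\in M$.

\item[(P3)] There are orthogonal central projections $q_n$,
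$n\in\mathbb N$, possibly zero, such that $q_nM\cong M_n(q_nZ)$ and
$\sum_n q_n$ is the largest finite central projection of $M$.
\end{itemize}

For the following facts see \cite{Nel,FK}. A closed densely defined
operator $x$ affiliated with $M$, with domain $\cD(x)$, is
$\tau$-\emph{measurable} if and only if
$\tau(\chi_{(t,\infty)}(|x|))<\infty$ for some $t$. These operators
form a $\ast$-algebra $L(M,\tau)$ under the closed sum and product.
For $t,\varepsilon>0$ let $V(t,\varepsilon)$ be the set of
$x\in L(M,\tau)$ for which there is a projection $f\in M$ with
$$\tau(f^\perp)\le\varepsilon,\qquad f(H)\subset\cD(x),\qquad
\|xf\|\le t.$$
These sets are a base at zero for the \emph{measure topology}, in
which $L(M,\tau)$ is a complete metrizable topological
$\ast$-algebra and $M$ is dense. Given $\varepsilon$, each element
of $L(M,\tau)$ lies in $V(t,\varepsilon)$ for large $t$. The center
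$\cZ$ of $L(M,\tau)$ consists of the $\tau$-measurable operators
affiliated with $Z$.

We use the Banach--Steinhaus theorem in the following form
\cite[Theorem 2.6]{Rud}: a pointwise bounded family of continuous
linear maps from a Banach space into a topological vector space is
equicontinuous. The target need not be locally convex.

Traces of projections will be estimated by a familiar observation.

\medskip
\textbf{Lemma 2.1.} \emph{Let $x\in V(t,\varepsilon)$ and let
$r\in M$ be a projection such that $\|x\xi\|>t\|\xi\|$ for all non
zero $\xi\in r(H)\cap\cD(x)$. Then $\tau(r)\le\varepsilon$.}

Proof. With $f$ as in the definition of $V(t,\varepsilon)$ we have
$r\wedge f=0$, and hence $r\precsim f^\perp$. $\blacksquare$

\begin{center} {\bf 3. Main results} \end{center}

Let $D$ be a derivation on a unital algebra. If $\lambda$ is
central, then $[D(\lambda),x]=D([\lambda,x])-[\lambda,D(x)]=0$, so
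$D$ restricts to a derivation of the center. If $p$ is an
idempotent, the equality $D(p)=D(p)p+pD(p)$ gives $pD(p)p=0$. For a
central idempotent $z$ it follows that $D(z)=0$ and $D(zx)=zD(x)$.

We begin with derivations of the center.

\medskip
\textbf{Lemma 3.1.} \emph{For every derivation $\delta:\cZ\to\cZ$
there is a projection $s\in Z$ with $\tau(s)<\infty$ and
$s^\perp\delta=0$.}

Proof. For a self-adjoint $h\in\cZ$ let
$\{h\}=h-\lfloor h\rfloor\in Z$ be its fractional part. If
$z=\chi_{[n,n+1)}(h)$ with $n\in\mathbb Z$, then $z\{h\}=zh-nz$, so
$z\delta(\{h\})=z\delta(h)$. These projections have sum $\one$.
Therefore
$$0\le\{h\}\le\one,\qquad \delta(\{h\})=\delta(h).$$

Call a non zero projection $z\in Z$ \emph{active} if
$z\le|\delta(h)|$ for some self-adjoint $h\in\cZ$. Non zero central
subprojections of an active projection are active. By scaling $h$
and taking a spectral projection, we see that every central
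projection $z$ with $z\delta\ne0$ majorizes an active one.

Let $z_1,z_2,\dots$ be orthogonal active projections, with
$z_k\le|\delta(h_k)|$. The element $\lambda=\sum_k z_k\{kh_k\}$
belongs to $Z$, and
$z_k|\delta(\lambda)|=kz_k|\delta(h_k)|\ge kz_k$. Since
$\delta(\lambda)$ is $\tau$-measurable,
\begin{equation}
\sum_{k\ge m}\tau(z_k)\le
\tau\big(\chi_{[m,\infty)}(|\delta(\lambda)|)\big)<\infty
\quad\mbox{for large } m. \tag{1}
\end{equation}

An atom $z$ of $Z$ is not active, because $zh\in\mathbb Cz$ and thus
$z\delta(h)=\delta(zh)=0$. So an active projection majorizes an
infinite orthogonal sequence of active projections, and by (1) it
majorizes an active projection of finite trace.

Let $s$ be the sum of a maximal orthogonal family of active
projections of finite trace. Maximality gives $s^\perp\delta=0$. If
$\tau(s)$ were infinite, the family would contain a sequence with
$\sum_k\tau(z_k)=\infty$. All terms of this series are finite, so
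all its tails would be infinite, contrary to (1). $\blacksquare$

\medskip
We can now define $D_\delta$. Fix isomorphisms
$q_nM\cong M_n(q_nZ)$ as in (P3), with matrix units $e^{(n)}_{ij}$.
For $x\in L(M,\tau)$ the elements
$x^{(n)}_{ij}=\sum_{k}e^{(n)}_{ki}xe^{(n)}_{jk}$ commute with $Z$
and with the matrix units. Hence they lie in $q_n\cZ$, and
$q_nx=\sum_{i,j}x^{(n)}_{ij}e^{(n)}_{ij}$. This identifies
$q_nL(M,\tau)$ with $M_n(q_n\cZ)$. Given a derivation $\delta$ on
$\cZ$, put
\begin{equation}
D_\delta(x)=\sum_{n=1}^\infty\ \sum_{i,j=1}^n
\delta\big(x^{(n)}_{ij}\big)e^{(n)}_{ij}. \tag{2}
\end{equation}
Let $s$ be as in Lemma 3.1. The $n$-th term of (2) is supported by
$sq_n$, and $\sum_n\tau(sq_n)<\infty$, so the series converges in
measure to an element of $L(M,\tau)$. Thus $D_\delta$ acts entrywise
on each summand of type I$_n$ and is zero on the summand of type
I$_\infty$, as in \cite[formula (6)]{AAK07}. The Leibniz rule holds
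on each of these summands, so $D_\delta$ is a derivation. Since
$\tau(s)<\infty$, the projection $s$ is finite and
$s\le\sum_nq_n$. Consequently
$$D_\delta(\lambda)=\sum_n q_n\delta(\lambda)=\delta(\lambda),
\qquad\lambda\in\cZ.$$

It remains to study derivations that vanish on the center. For this
we need two more lemmas.

\medskip
\textbf{Lemma 3.2.} \emph{Let $D$ be a derivation on $L(M,\tau)$
which vanishes on $Z$. Then there are orthogonal central projections
$z_1,z_2,\dots$ with sum $\one$ and elements $a_k\in z_kM$ such that
$$z_kD(y)=[a_k,y],\qquad y\in M,\ k\in\mathbb N.$$}

Proof. Take $e$ as in (P2), and a maximal family $(u_i)_{i\in I}$ of
non zero partial isometries in $Me$ with orthogonal final
projections. By (P2) and maximality, $\sum_iu_iu_i^*=\one$. For a
finite set $F\subset I$ put
$$p_F=\sum_{i\in F}u_iu_i^*,\qquad
a_F=-\sum_{i\in F}u_iD(u_i^*).$$
Note that $a_F=p_Fa_G$ whenever $F\subset G$.

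If $x\in Me$, then $u_i^*x=\lambda e$ for some $\lambda\in Z$, and
so
$$eD(u_i^*)x+u_i^*D(x)e=eD(u_i^*x)e=\lambda\,eD(e)e=0.$$
Multiplying on the left by $u_i=u_ie$ and summing over $F$, we get
\begin{equation}
a_Fx=p_FD(x)e,\qquad x\in Me. \tag{3}
\end{equation}

The maps $x\mapsto a_Fx$ from the Banach space $Me$ into $L(M,\tau)$
are continuous. They are pointwise bounded by (3), because
$p_FV(t,\varepsilon)\subset V(t,\varepsilon)$. By the
Banach--Steinhaus theorem, for each $k\in\mathbb N$ there is $t_k>0$
such that
$$a_Fx\in V(t_k,1/k)\qquad\mbox{for all $F$ and all }
x\in Me,\ \|x\|\le1.$$

Fix $k$ and put $r_F=\chi_{(t_k,\infty)}(|a_F|)$. By (P2) there is a
partial isometry $x\in Me$ with $x^*x=c(r_F)e$ and $xx^*\le r_F$.
Lemma 2.1, applied to $a_Fx$ and $x^*x$, gives
$\tau(c(r_F)e)\le1/k$. Now $c(r_F)^\perp$ is the largest central
projection $z$ with $\|za_F\|\le t_k$. Since $a_F=p_Fa_G$ for
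$F\subset G$, the projections $c(r_F)$ increase with $F$. Their
supremum $c_k$ therefore satisfies
$$\tau(c_ke)\le1/k,\qquad \|c_k^\perp a_F\|\le t_k
\quad\mbox{for all } F.$$
The first inequality gives $(\inf_kc_k)e=0$, whence $\inf_kc_k=0$.
So the orthogonal projections $z_k=c_1\cdots c_{k-1}c_k^\perp$ have
sum $\one$.

Let $a_k\in z_kM$ be a weak operator cluster point of the bounded
net $(z_ka_F)_F$. Then $p_Fa_k=z_ka_F$ for every $F$. As
$p_F\uparrow\one$, formula (3) gives $a_kx=z_kD(x)e$ for all
$x\in Me$. Hence, for $y\in M$ and $i\in I$,
$$z_kD(y)u_i=z_kD(yu_i)e-yz_kD(u_i)e=(a_ky-ya_k)u_i.$$
Since $\sum_iu_iu_i^*=\one$, we conclude that $z_kD(y)=[a_k,y]$.
$\blacksquare$

\medskip
Each $a_k$ is determined only up to a central summand. The next
lemma tells us how to choose it.

\medskip
\textbf{Lemma 3.3} (cf. \cite[Lemma 6.16]{BPS}). \emph{Let $b$ be a
self-adjoint element of a von Neumann algebra $N$. There are a
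self-adjoint central element $\lambda\in N$ and partial isometries
$v,w\in N$ such that
$$|b-\lambda|\le\one-v^*[b,v]+w^*[b,w].$$}

Proof. Fix an integer $m>\|b\|$ and put $E_n=\chi_{(-\infty,n]}(b)$
for integers $|n|\le m$. By (P1) there are central projections $g_n$
with
$$g_nE_n^\perp\precsim g_nE_n,\qquad
g_n^\perp E_n\precsim g_n^\perp E_n^\perp.$$
From $E_{-m}=0$ and $E_m=\one$ we get $g_{-m}=0$ and $g_m=\one$. So
the projections $f_n=g_{-m}^\perp\cdots g_{n-1}^\perp g_n$,
$-m<n\le m$, are orthogonal with sum $\one$. Put
$\lambda=\sum_nnf_n$, $d=b-\lambda$, and
$$p=\chi_{(0,\infty)}(d)=\sum_nf_nE_n^\perp,\qquad
r=\chi_{(-\infty,-1]}(d)=\sum_nf_nE_{n-1}.$$
Since $f_n\le g_{n-1}^\perp g_n$, we have $p\precsim p^\perp$ and
$r\precsim r^\perp$. Choose $v,w\in N$ with $v^*v=p$,
$vv^*\le p^\perp$, $w^*w=r$ and $ww^*\le r^\perp$. Then
$v^*dv\le0$ and $w^*dw\ge-r$, so
$$-v^*[b,v]=pd-v^*dv\ge pd,\qquad w^*[b,w]=w^*dw-rd\ge-r-rd.$$
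Thus the right-hand side of the required inequality is at least
$pd-rd+r^\perp$, which majorizes $|d|$ by the spectral theorem.
$\blacksquare$

\medskip
\textbf{Theorem 3.4.} \emph{A derivation $D$ on $L(M,\tau)$ which
vanishes on $Z$ is inner.}

Proof. The map $D^\sharp(x)=-D(x^*)^*$ is also a derivation
vanishing on $Z$. Treating $\frac12(D+D^\sharp)$ and
$\frac1{2i}(D-D^\sharp)$ separately, we may assume that
$D=D^\sharp$.

Take $z_k$ and $a_k$ from Lemma 3.2. For $y\in M$ we have
$[a_k^*,y]=z_kD^\sharp(y)=z_kD(y)$, so $a_k$ may be replaced by its
real part. Apply Lemma 3.3 to $a_k$ in $z_kM$, obtaining
$\lambda_k,v_k,w_k$, and replace $a_k$ by $a_k-\lambda_k$. The sums
$v=\sum_kv_k$ and $w=\sum_kw_k$ belong to $M$, and the element
$$y_0=\one-v^*D(v)+w^*D(w)\in L(M,\tau)$$
satisfies
$$z_ky_0=z_k-v_k^*[a_k,v_k]+w_k^*[a_k,w_k]\ge|a_k|,
\qquad k\in\mathbb N.$$

Let $a=\bigoplus_ka_k$, a self-adjoint operator affiliated with $M$.
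Choose $t$ with $y_0\in V(t,1)$ and put
$r=\chi_{(t,\infty)}(|a|)$. For a non zero
$\xi\in r(H)\cap\cD(y_0)$,
$$(y_0\xi,\xi)=\sum_k(z_ky_0\xi,\xi)\ge
\sum_k(|a_k|z_k\xi,z_k\xi)>t\|\xi\|^2.$$
By Lemma 2.1, $\tau(r)\le1$. Hence $a\in L(M,\tau)$.

Since $z_ka=a_k$ for all $k$, the derivation $D'=D-D_a$ vanishes on
$M$. For an arbitrary $x\in L(M,\tau)$, both $g=(\one+|x|)^{-1}$ and
$xg$ lie in $M$, so $D'(x)g=D'(xg)=0$. As $g$ is invertible in
$L(M,\tau)$, we get $D'(x)=0$. $\blacksquare$

\medskip
The structure theorem now follows.

\medskip
\textbf{Theorem 3.5.} \emph{Let $M$ be a type I von Neumann algebra
with a faithful normal semi-finite trace $\tau$. The derivations on
$L(M,\tau)$ are exactly the maps
$$D=D_a+D_\delta,$$
where $a\in L(M,\tau)$, $\delta$ is a derivation on the center
$\cZ$, and $D_\delta$ is given by} (2). \emph{The derivations $D_a$
and $\delta$ are uniquely determined by $D$, and $a$ is determined
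up to an element of $\cZ$.}

Proof. We have seen that all these maps are derivations. Conversely,
given $D$, let $\delta$ be its restriction to $\cZ$. Then
$D-D_\delta$ vanishes on $\cZ$, and so it is inner by Theorem 3.4.
In any decomposition $D=D_a+D_\delta$ the first summand vanishes on
$\cZ$, which forces $\delta=D|_{\cZ}$ and $D_a=D-D_\delta$. Finally,
$D_a=D_b$ means that $a-b\in\cZ$. $\blacksquare$

\medskip
\textbf{Corollary 3.6.} \emph{If $M$ is of type I$_\infty$, then
$L(M,\tau)$ has only inner derivations.}

Proof. In this case all $q_n$ are zero, so $D_\delta=0$.
$\blacksquare$

\end{document}
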